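\documentclass[11pt,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Momentum dependence of the charm and bottom drag coefficient from
$R_{AA}$, without a polynomial ansatz or the Einstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum dependence of the heavy-quark drag coefficient is usually found by
fitting a chosen function to the nuclear modification factor $R_{AA}$, with
Gaussian fluctuations fixed by the Einstein relation. We remove both
assumptions. For a uniform plasma with any cooling history, and at leading order
in the heavy-quark expansion, we derive closed upper and lower bounds on the drag
in a momentum window whose ends are fixed by the spectra. They hold for every
Boltzmann kernel obeying detailed balance and for strongly coupled
$\mathcal N=4$ plasma. The lower bound needs no knowledge of the fluctuations,
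and the upper bound needs only their variance. It follows that a fit based on the
Einstein relation cannot overestimate the drag throughout a window. For a given
kernel shape, $m+1$ disjoint windows determine a polynomial correction of any
degree $m$ uniquely. For Fokker--Planck transport we also obtain bounds without
the heavy-quark expansion.
\end{abstract}

\maketitle

\section{Introduction}

Charm and bottom quarks are created in the first hard scatterings of a nuclear
collision and then cross the quark-gluon plasma (QGP) as it cools. Elastic
collisions and gluon radiation slow them down. The mean rate of this slowing is
the drag coefficient $A(p,T)$ \cite{Svetitsky,MT}, and its most direct signature
is the nuclear modification factor $R_{AA}$.

Rahimi Nezhad, Taghavi-Shahri and Javidan \cite{source} used $R_{AA}$ to study
how the drag depends on momentum. They multiplied the collisional and radiative
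energy losses by linear functions of $p$, imposed the Einstein relation, and
fitted the numerical solution of the Fokker--Planck equation to LHC data. Both
slopes came out positive, and higher orders were left undetermined. Bayesian
analyses with more realistic media \cite{Xu,Ke,Guo} likewise work inside a chosen
transport model. This remains so when the unknown function is given a
nonparametric prior, as has been done for $\hat q(T)$ \cite{Xie}. Analytic
relations between suppression and energy loss are known for a given shape of the
loss distribution \cite{BDMS,Arleo}, or when the loss preserves the ordering in
momentum \cite{BMT}. A recent uniqueness theorem for a diffusivity measured from
one final state \cite{Lin} uses specially designed initial and boundary data,
which a collision does not provide.

The Gaussian approximation is a second limitation. The Einstein relation fails
for a moving quark at both weak and strong coupling \cite{MT,Gubser}. Rajagopal,
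Scheihing-Hitschfeld and Wiedemann replaced it by a detailed-balance condition on
the whole momentum-transfer distribution \cite{RSW1,RSW2}. The resulting equation
has been solved numerically for particular theories in a static plasma
\cite{RSW3,DS}. At strong coupling the spectrum is much less suppressed than in a
Gaussian model with the same drag, because it is dominated by quarks that lost
little energy. This survivor bias raises the question of what $R_{AA}$ says about
the true drag when the distribution of transfers is unknown.

This paper answers that question analytically in the medium of
Ref.~\cite{source}. The main result is the two-sided bound (\ref{main}), which
replaces the linear fit by a formula at each momentum. One ingredient, the upper
inequality in Eq.~(\ref{chi}) for jump processes, is the parabolic bound of
stochastic thermodynamics \cite{PBS,GHPE}. To our knowledge the opposite
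inequality, the proof of both at strong coupling, and Results 2--5 are new.

Section~\ref{sec:evol} sets out the evolution equations. Section~\ref{sec:drag}
bounds the transport kernel by the drag and diffusion coefficients. The drag is
extracted in Section~\ref{sec:res}, and Section~\ref{sec:sum} discusses the scope
of the results.

\section{System evolution}\label{sec:evol}

As in Ref.~\cite{source}, the plasma is uniform in the transverse plane and the
analysis is at the quark level. The temperature $T(\tau)$ may be any smooth
nonincreasing function on $[\tau_0,\tau_f]$, with $T(\tau_0)=T_0$. The viscous
Bjorken flow of that work is one example.

Let $f(p,\tau)$ be the isotropic transverse-momentum distribution of a quark of
mass $M$, energy $E=\sqrt{p^2+M^2}$ and velocity $v=p/E$. We use $p$ and $E$
interchangeably as arguments. The number of quarks above $p$ and its suppression
are
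\begin{equation}\label{N}
N(p,\tau)=\int_p^\infty q f(q,\tau)\,dq\equiv e^{-\phi},\qquad
e^{-\lambda(p)}\equiv\frac{N_f(p)}{N_0(p)}
=\frac{\int_p^\infty R_{AA}(q)\,qf_0(q)\,dq}{\int_p^\infty qf_0(q)\,dq},
\end{equation}
where $0$ and $f$ label the initial and final times. The initial spectrum, taken
smooth and positive, enters through its slopes:
\begin{equation}\label{slopes}
\nu=-\frac{d\ln N_0}{d\ln p},\qquad
s_0=\frac{d\phi_0}{dE}=\frac{\nu E}{p^2},\qquad
\theta_0=Ts_0,\qquad
\hat\theta_0=-T\frac{d\ln f_0}{dE}.
\end{equation}
We assume that it is harder than thermal, so that $\hat\theta_0<1$ at $T=T_0$.
Then $N_0=\int_E^\infty E'f_0\,dE'>T_0Ef_0$, and hence $0<s_0<1/T_0$.

The Fokker--Planck equation with the Einstein relation reads
\begin{equation}\label{FP}
\partial_\tau f=\frac1p\,\partial_p\big[p\,(Apf+D\,\partial_pf)\big],
\qquad D=TEA .
\end{equation}
Reference~\cite{source} places both derivatives outside $D$, which shifts the
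drift by $\partial_pD$. We use the ordering for which $e^{-E/T}$ is stationary.

For general fluctuations, let $w(d\omega)$ be the rate of giving energy $\omega$
to the medium. At leading order in the heavy-quark expansion, this rate and the
slope $s=\partial_E\phi$ change little over one transfer. The Boltzmann equation
then takes the Hamilton--Jacobi form \cite{RSW2,RSW3,DS}
\begin{equation}\label{HJ}
\partial_\tau\phi=H(\partial_E\phi;E,\tau),\qquad
H(s)=\int w(d\omega)\,(1-e^{-s\omega}).
\end{equation}
At this order $\ln f$ and $\ln N$ obey the same equation. We use $N$ because
Eq.~(\ref{HJ}) is then exact in the absence of fluctuations.

The first equation in (\ref{HJ}) also holds without quasiparticles. In general
$-H$ generates the cumulants of the energy transfer per unit time, so $H$ is
concave. Detailed balance \cite{RSW2} and the definitions of $A$ and of the
longitudinal diffusion coefficient $D=\kappa_L/2$ give
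\begin{equation}\label{KMS}
H(s)=H(1/T-s),\quad H(0)=0,\quad H'(0)=F\equiv Apv,\quad H''(0)=-2v^2D .
\end{equation}
We take $H$ to be smooth in all its arguments for $s$ in a neighborhood of
$[0,1/T]$, with $F>0$.

The cost per unit time of losing energy at a rate $U$ is
$I(U)=\sup_s[H(s)-sU]$, assumed continuous in $(U,E,\tau)$. By Eq.~(\ref{KMS}),
\begin{equation}\label{I}
I(U)\ge\max(0,-U/T),\qquad I(F)=0,\qquad I(-F)=F/T .
\end{equation}
The physical solution of Eq.~(\ref{HJ}) is given by the most probable history
\cite{FW}:
\begin{equation}\label{path}
\phi(E,\tau)=\inf_{Y(\tau)=E}\Big[\phi_0\big(Y(\tau_0)\big)
+\int_{\tau_0}^{\tau}I(U;Y,\tau')\,d\tau'\Big],\qquad U=-\dot Y .
\end{equation}
The infimum is over piecewise smooth energy histories $Y$. This form remains
valid when characteristics cross. We show below that only a finite window of
energies contributes, and we consider windows above $p=0$. Away from the window
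we may therefore continue $H$ and $\phi_0$ to all real $E$, with $F$ bounded and
the above properties kept.

\section{Drag and diffusion coefficients}\label{sec:drag}

We write
\begin{equation}\label{k}
A(p,T)=k(p)\,A_0(p,T),\qquad r(p,T)=\frac{D}{TEA}.
\end{equation}
Here $A_0$ is any reference drag, such as a sum of collisional and radiative
terms, and $k$ is an unknown positive function. The ratio $r$ measures the
violation of the Einstein relation.

Put $\theta=sT$. A Gaussian kernel obeying Eq.~(\ref{KMS}) has $r=1$ and
$H=Fs(1-\theta)$. For any other kernel we define an efficiency $\chi$ by
\begin{equation}\label{defchi}
H(s)=Fs\,(1-\theta)\,\chi(\theta),\qquad 0<\theta<1 .
\end{equation}
Although $\chi$ depends on all cumulants, the first two confine it.

\medskip\noindent\textbf{Result 1.} \textit{For every Boltzmann kernel obeying
detailed balance, with or without a Gaussian part, and for strongly coupled
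$\mathcal N=4$ plasma,}
\begin{equation}\label{chi}
\frac{1}{1+2\theta(1-\theta)(r-1)}\le\chi\le1 .
\end{equation}
\textit{For Boltzmann kernels the best possible lower bound at given $r$ is}
\begin{equation}\label{chistar}
\chi\ge\chi_*(r)=\frac{\sinh(\theta y)\,\sinh((1-\theta)y)}
{\theta(1-\theta)\,y\sinh y},\qquad y\coth y=r .
\end{equation}
\textit{It is attained when all transfers have the size $|\omega|=2Ty$.}
\medskip

\textit{Boltzmann kernels.} Detailed balance pairs each loss $\omega=2Ty>0$ with
a gain whose rate is smaller by $e^{-2y}$. For radiation, the gain is gluon
absorption. Per unit loss rate, the pair contributes
\begin{equation}
\delta H=4e^{-y}\sinh(\theta y)\sinh((1-\theta)y),\quad
\delta F=2\omega e^{-y}\sinh y,\quad
\delta(2v^2D)=2\omega^2e^{-y}\cosh y .
\end{equation}
Let $c(y)=y\coth y$. Let $\langle\cdot\rangle$ be the average over pairs weighted
by their share of $F$, with a Gaussian part counted as $y=0$. Then
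\begin{equation}\label{avg}
r=\langle c(y)\rangle,\qquad \chi=\big\langle\chi_*(c(y))\big\rangle .
\end{equation}
Equation~(\ref{chistar}) follows from Jensen's inequality if $\chi_*$ is convex
in $r$.

We prove convexity by counting zeros, as in the theory of Chebyshev systems
\cite{KS}. For constants $a$ and $b$, multiplying $\chi_*-a-br$ by $y\sinh y$
gives
\begin{equation}
G(y)=\frac{\cosh y-\cosh((1-2\theta)y)}{2\theta(1-\theta)}
-a\,y\sinh y-b\,y^2\cosh y .
\end{equation}
By Rolle's theorem, a nonzero sum $\sum_jP_j(y)e^{\mu_jy}$ with polynomials $P_j$
and distinct real $\mu_j$ has at most $\sum_j(\deg P_j+1)-1$ real zeros, counted
with multiplicity. Thus $G$ has at most seven. It is even and has a double zero
at the origin, so at most two of its zeros are positive. If $\chi_*''$ vanished
at some $r>1$, the tangent line there would give a triple positive zero. Hence
$\chi_*''$ has one sign. Since $\chi_*$ is positive and tends to zero as
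$r\to\infty$, it cannot be concave, so it is convex.

Finally, the addition formula for $\sinh$ gives
\begin{equation}
1/\chi_*=(1-\theta)\,c(\theta y)+\theta\,c\big((1-\theta)y\big).
\end{equation}
As $c\ge1$, we have $\chi_*\le1$ and therefore $\chi\le1$. As $c(0)=1$ and
$c''=2(c-1)/\sinh^2y\ge0$, we have $c(\theta y)\le1+\theta(r-1)$, and likewise
with $1-\theta$ in place of $\theta$. This gives the lower bound in
Eq.~(\ref{chi}).

\textit{Strong coupling.} No collision rate is given in this case, so we start
from the rate function of Ref.~\cite{RSW1}, as stated in Eqs.~(2.1)--(2.4) of
Ref.~\cite{RSW3}. For an isotropic spectrum the transfer at the saddle point is
longitudinal. With $\gamma=E/M$ and $C=\gamma vU/F$, those equations give
$F=\frac\pi2\sqrt{g^2N_c}\,T^2\gamma v^2$ and
\begin{equation}
\frac{I}{\sqrt{g^2N_c}\,T}=\frac{\pi\sqrt{1+C^2}}{32}\,
\frac{(\zeta_+-\zeta_-)^2}{\zeta_-^{5/4}(1-\zeta_-)}\,
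F_1\Big(\tfrac32,\tfrac54,1;3;\frac{\zeta_--\zeta_+}{\zeta_-},
\frac{\zeta_+-\zeta_-}{1-\zeta_-}\Big)+\frac{\pi v}{2}\max(0,-C).
\end{equation}
Here $\zeta_\pm$ are the larger and smaller of $\gamma^{-2}$ and $(1+C^2)^{-1}$.
Euler's integral for the Appell function $F_1$ turns the first term into
\[
\frac{\sqrt{1+C^2}}4\int_{\zeta_-}^{\zeta_+}
\frac{\sqrt{(\zeta-\zeta_-)(\zeta_+-\zeta)}}{\zeta^{5/4}(1-\zeta)}\,d\zeta .
\]
Set $x=U/F$, $i(x)=TI/F$ and $\zeta=(1+\gamma^2v^2u)^{-1}$. For $0\le x\le1$,
\begin{equation}\label{isym}
i(x)=\frac1{2\pi}\int_{x^2}^1\frac{\sqrt{(1-u)(u-x^2)}}{u}\,
\frac{du}{(1+\gamma^2v^2u)^{3/4}} .
\end{equation}
We need $TH/F=\min_x[\theta x+i(x)]$, and by symmetry we may take $\theta\le1/2$.
Since $i\ge0$, $i(1)=0$ and $i(-x)=i(x)+x$, the minimum lies in $0\le x\le1$.

Put $b=(1-x)/2\in[0,1/2]$. Without the factor $(1+\gamma^2v^2u)^{-3/4}$, the
measure in Eq.~(\ref{isym}) has total weight $b^2$, and the mean of $u$ is
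$(1-b)^2$. Hence $i\le b^2$, which gives $TH/F\le\theta(1-\theta)$, or
$\chi\le1$. The limit $x\to1$ gives $r=\gamma^{3/2}$, in agreement with
Ref.~\cite{Gubser}.

For the lower bound let $\rho=r-1$. Jensen's inequality, followed by the
convexity of $(1+\gamma^2v^2m^2)^{3/4}$ in $m$, yields for every real $t$
\begin{equation}
i\ge\frac{b^2}{[1+\gamma^2v^2(1-b)^2]^{3/4}}
\ge\frac{b^2}{1+(1-b)\rho}\ge2bt-t^2[1+(1-b)\rho].
\end{equation}
Choose $t=\theta/(1+a)$ with $a=\theta\rho$. The resulting lower bound on
$\theta x+i$ is linear in $b$. It equals $\theta(1-\theta+a+a^2)/(1+a)^2$ at
$b=0$ and takes the smaller value $\theta(1-\theta+a/2)/(1+a)^2$ at $b=1/2$. The
identity
\begin{equation}
(1-\theta+a/2)\,[1+2a(1-\theta)]-(1-\theta)(1+a)^2=\tfrac12a(1-2\theta)^2\ge0
\end{equation}
then completes the proof of Eq.~(\ref{chi}).

\section{Results}\label{sec:res}

Equation~(\ref{HJ}) involves the slope of the spectrum at intermediate times,
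which is not measured. We first eliminate it in favor of the rate at which the
medium would deplete the \emph{initial} spectrum,
$\Gamma(p,\tau)=H(s_0;E,\tau)$. Since $Fs_0=\nu A$, Result 1 gives
\begin{equation}\label{Gamma}
\Gamma_-\le\Gamma\le\Gamma_+,\qquad \Gamma_+=\nu A(1-\theta_0),\qquad
\Gamma_-=\frac{\Gamma_+}{1+2\theta_0(1-\theta_0)(\bar r-1)},
\end{equation}
where $\bar r$ is any upper bound on $r$. To each momentum we attach the window
$W(p)=[p_-,p_+]$ defined by
\begin{equation}\label{W}
N_0(p_+)=N_f(p),\qquad N_0(p_-)\,e^{E_-/T_0}=N_f(p)\,e^{E/T_0}.
\end{equation}
The upper end is the quantile matching of Ref.~\cite{BMT}. The lower end allows
for thermal energy gain. Both are fixed by the two spectra and $T_0$.

\medskip\noindent\textbf{Result 2.} \textit{For every kernel of
Section~\ref{sec:evol},}
\begin{equation}\label{window}
\int_{\tau_0}^{\tau_f}\min_{q\in W(p)}\Gamma(q,\tau)\,d\tau\le\lambda(p)\le
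\int_{\tau_0}^{\tau_f}\max_{q\in W(p)}\Gamma(q,\tau)\,d\tau .
\end{equation}

To prove this, take any history ending at $Y(\tau_f)=E$ and define
\begin{equation}
\ell=s_0(Y)\,U+I(U;Y,\tau),\qquad X(\tau)=\int_\tau^{\tau_f}\ell\,d\tau',\qquad
Z(\tau)=\phi_0(Y(\tau))-\phi_0(E).
\end{equation}
Since $Z=\int_\tau^{\tau_f}s_0U\,d\tau'$, Eq.~(\ref{path}) says that
$\lambda=\inf X(\tau_0)$. The definition of $I$ and Eq.~(\ref{I}) imply
\begin{equation}\label{ell}
\ell\ge\Gamma(Y,\tau)>0,\qquad \ell\ge s_0U,\qquad \ell\ge-(1/T_0-s_0)\,U .
\end{equation}
The last inequality is trivial for $U\ge0$ and uses $T\le T_0$ for $U<0$.
Integrating the last two gives
\begin{equation}\label{confine}
Z\le X,\qquad (E-Y)/T_0+Z\le X .
\end{equation}
The first left side increases with $Y$ and equals $\lambda$ at $E_+$. The second
decreases with $Y$ and equals $\lambda$ at $E_-$. A history traced back from
$\tau_f$ therefore stays in $W(p)$ as long as $X\le\lambda$.

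Now take a sequence of histories with $X(\tau_0)\to\lambda$. They lie in
intervals that shrink to $W(p)$, and $\ell\ge\Gamma$ gives the left inequality in
Eq.~(\ref{window}). For the right inequality, use the trial history that solves
$U=H'(s_0(Y);Y,\tau)$ backward from $E$. Along it $\ell=\Gamma(Y,\tau)$. Because
$X(\tau_0)\ge\lambda$, there is a time $\tau_1$ with $X(\tau_1)=\lambda$, and the
history lies in $W(p)$ from then on. Thus
$\lambda=\int_{\tau_1}^{\tau_f}\Gamma(Y,\tau)\,d\tau$, which proves the claim.

A bound at a single momentum requires some smoothness. To see why, neglect
fluctuations and let $\Gamma$ be a constant. Every quark then moves through the
same distance $\lambda$ in the variable $\phi_0$. Replacing $\Gamma$ by
$\Gamma/[1+b\cos(2\pi\phi_0/\lambda)]$, with $|b|<1$, leaves the time needed for
this distance unchanged. The final spectrum is the same, although the drag can be
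made arbitrarily large at isolated momenta. This is the periodic ambiguity of
Abel's functional equation \cite{Kuczma}. A bound on the logarithmic slope is
enough to control it.

\medskip\noindent\textbf{Result 3.} \textit{Suppose that in a neighborhood of
$W(p)$, at all times, $\theta_0\le1/2$ and
$|\partial\ln\Gamma_\pm/\partial\ln q|\le\eta\,\nu(q)$. Then}
\begin{equation}\label{main}
\boxed{\;\frac{1-e^{-\eta\lambda(p)}}{\eta\,J_+(p)}\le k(p)\le
\frac{e^{\eta\lambda(p)}-1}{\eta\,J_-(p)}\;}
\end{equation}
\textit{where}
\begin{equation}\label{J}
J_+=\nu\int_{\tau_0}^{\tau_f}A_0\,(1-\theta_0)\,d\tau,\qquad
J_-=\nu\int_{\tau_0}^{\tau_f}
\frac{A_0\,(1-\theta_0)\,d\tau}{1+2\theta_0(1-\theta_0)(\bar r-1)} .
\end{equation}
\textit{This holds for all kernels of Result 1. The lower bound uses the slope
condition only for $\Gamma_+$ and does not involve $\bar r$.}
\medskip

Indeed, for $\theta_0\le1/2$ Eq.~(\ref{ell}) gives $|s_0U|\le\ell$, so that
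$|Z|\le X$. The slope condition then places $\Gamma_\pm(p,\tau)/\Gamma_\pm(Y,\tau)$
between $e^{-\eta X}$ and $e^{\eta X}$. On the minimizing sequence,
$\Gamma_-(p,\tau)\le e^{\eta X}\ell$. On the trial history, after $\tau_1$,
$\Gamma_+(p,\tau)\ge e^{-\eta X}\ell$. Since $\ell\,d\tau=-dX$, integration gives
\begin{equation}
kJ_-\le\int_0^\lambda e^{\eta X}dX,\qquad
kJ_+\ge\int_0^\lambda e^{-\eta X}dX,
\end{equation}
which is Eq.~(\ref{main}).

The two numerators are optimal. Without fluctuations $Z=X$, and they are attained
by $\Gamma\propto e^{\pm\eta\phi_0}$. For $\bar r=1$ and $\eta\to0$ the bounds
meet at $k=\lambda/J_+$. If $\theta_0$ is also neglected, this is the familiar
estimate $R_{AA}\simeq\exp(-\nu\int A\,d\tau)$. Both bounds increase with
$\lambda$, so an experimental interval for $\lambda$ carries over directly to
$k$. Each momentum is treated separately, which is useful for bottom quarks,
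where there are too few points for a fit with many parameters.

As an arithmetic illustration, take $M=1.5$~GeV, $p=10$~GeV, $\nu=4$ and
$e^{-\lambda}=0.4$. These are round inputs and not a fit to data. The cooling law
of Ref.~\cite{source} has $T_0=403$~MeV, $\tau_f-\tau_0\simeq6.74$~fm and a mean
temperature of about $210$~MeV. The window is $W\simeq[9.55,12.6]$~GeV, and the
mean of $\theta_0$ is $0.085$. Let $A$ be independent of time, and take
$\eta=0.15$, which allows $\Gamma_\pm$ to vary as fast as $p^{\pm0.6}$.
Equation~(\ref{main}) gives
\begin{equation}
A\ge0.034~\mathrm{fm}^{-1}\ \ (\text{any }r),\qquad
A\le0.040~\mathrm{fm}^{-1}\ \ (r=1),\qquad
A\le0.053~\mathrm{fm}^{-1}\ \ (r\le3).
\end{equation}

We next ask how two models that describe the same suppression are related. No
slope condition is needed here.

\medskip\noindent\textbf{Result 4.} \textit{The following statements hold for the
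evolution (\ref{HJ}) with the kernels of Result 1.}
\begin{enumerate}
\item[(a)] \textit{At given $A(p,T)$, the Gaussian kernel produces the largest
$\lambda(p)$ at every momentum.}
\item[(b)] \textit{If a Gaussian model with drag $A_{\rm fit}$ reproduces the
true $\lambda(p)$, then at some point of $W(p)\times[\tau_0,\tau_f]$}
\begin{equation}\label{fit}
A_{\rm fit}\le A\le\tfrac12(1+r)\,A_{\rm fit}.
\end{equation}
\item[(c)] \textit{If the kernels $k(p)H_0$ and $\tilde k(p)H_0$ give the same
$\lambda(p)$, then $k=\tilde k$ somewhere in $W(p)$. In particular, a polynomial
$k$ of degree at most $m$ is determined uniquely by $\lambda$ at any $m+1$
momenta with disjoint windows.}
\end{enumerate}

All three follow from one comparison. Suppose that $\tilde H\le H$ for
$0\le s\le1/T$, at all times, in a neighborhood of the window of $H$. We claim
that $\tilde\lambda(p)\le\lambda(p)$, and that the inequality is strict if
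$\tilde\Gamma<\Gamma$ on the window at $\tau_0$.

The first step is to show that, for any kernel, the slope stays in this range:
\begin{equation}\label{range}
0\le\phi(E',\tau)-\phi(E,\tau)\le(E'-E)/T(\tau)\qquad(E<E').
\end{equation}
Given a history ending at $E'$, run $U=F$ backward from $E$. If it meets the given
history, follow that one from there back to $\tau_0$. The new piece costs nothing
and the new history starts no higher, which proves the left inequality.

Given instead a history $Y$ ending at $E$, run $U=-F$ backward from $E'$ in the
same way. Call this history $Y'$, and let $\Delta=Y'-Y\ge0$. Let $\tau_1$ be the
meeting time, or $\tau_0$ if there is none. By Eq.~(\ref{I}), the cost per unit
time is exactly $\dot Y'/T$ on the new piece and at least $\dot Y/T$ on the old
one. Using $s_0<1/T_0$, the extra cost is at most
\begin{equation}
\frac{\Delta(\tau_1)}{T(\tau_1)}+\int_{\tau_1}^\tau\frac{\dot\Delta}{T}\,d\tau'
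=\frac{\Delta(\tau)}{T(\tau)}
-\int_{\tau_1}^\tau\Delta\,\frac{d}{d\tau'}\Big(\frac1T\Big)d\tau'
\le\frac{E'-E}{T(\tau)} .
\end{equation}
This proves the right inequality and is the step that uses cooling.

By Eqs.~(\ref{I}) and (\ref{range}), $\tilde\phi$ does not decrease in time. It
grows no faster than $\tilde I(0)$, the cost of keeping a fixed energy. It is
therefore locally Lipschitz. Wherever it is differentiable, extending a history
by a short step gives
$\partial_\tau\tilde\phi\le U\partial_E\tilde\phi+\tilde I(U)$ for all $U$.
Minimizing over $U$ and using Eq.~(\ref{range}), we find near the window
\begin{equation}
\partial_\tau\tilde\phi\le\tilde H(\partial_E\tilde\phi)
\le H(\partial_E\tilde\phi)\le U\partial_E\tilde\phi+I(U)\qquad\text{for all }U .
\end{equation}
The inequality between the outer members is linear in $\tilde\phi$. It survives
smoothing of $\tilde\phi$, up to an error that vanishes with the smoothing width,
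and so can be integrated along a history. Integrate it from any time $\tau_1$ to
$\tau_f$ along a minimizing sequence for $H$. By Eq.~(\ref{confine}) this gives
\begin{equation}
\lambda(p)-\tilde\lambda(p)\ge
\min_{q\in W(p)}\big[\phi(q,\tau_1)-\tilde\phi(q,\tau_1)\big].
\end{equation}
The right side vanishes for $\tau_1=\tau_0$. For $\tau_1=\tau_0+h$, Result 2
applied to the short interval shows that the bracket is
$h(\Gamma-\tilde\Gamma)+o(h)$, uniformly in $q$. This proves the comparison,
including strictness.

Statement (a) now follows from $\chi\le1$. If (b) failed, continuity would force
either $A<A_{\rm fit}$ throughout $W(p)\times[\tau_0,\tau_f]$ or
$A>\frac12(1+r)A_{\rm fit}$ throughout it. Equation~(\ref{chi}) implies
$2/(1+r)\le\chi\le1$, so in either case the kernels would be strictly ordered and
the two values of $\lambda$ would differ. For the same reason $k-\tilde k$ in (c)
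cannot keep one sign on a window. A polynomial of degree at most $m$ with $m+1$
distinct zeros vanishes, which completes the proof.

Thus the expansion that Ref.~\cite{source} stops at first order is identifiable
to higher orders, with one window for each coefficient. With the inputs of our
illustration, the range $5$--$36$~GeV contains at least seven momenta with
disjoint windows. This concerns the total drag. If the collisional and radiative
rates share a common temperature factor, a Gaussian model contains their two
coefficient functions only through a single function of $p$. Their separation
then rests on the ansatz.

Finally, for Fokker--Planck transport the heavy-quark expansion can be avoided.
The depletion rate becomes $\hat\Gamma=\nu A(1-\hat\theta_0)$. We label momenta
$q$ by $z=\phi_0(q)-\phi_0(p)$.

\medskip\noindent\textbf{Result 5.} \textit{Let $f$ be a smooth, nonnegative,
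number-conserving solution of Eq.~(\ref{FP}) with any smooth $A(p,T)>0$. Fix $p$
and $\delta>0$, and put $\xi=\lambda+\delta$ and
$L=\lambda+\ln[2/(1-e^{-\delta})]$. Suppose that for some $\epsilon<1$ the window}
\begin{equation}
\hat W:\qquad-\frac{\epsilon L}{1-\epsilon}\le z\le\xi+2\sqrt{\epsilon\xi L}
\end{equation}
\textit{lies at positive momenta, and that
$\theta_0/(1-\hat\theta_0)\le\epsilon$ on it at all times. Then}
\begin{equation}\label{exact}
\Lambda_--\delta\le\lambda(p)\le\Lambda_++\delta,\qquad
\Lambda_-=\int_{\tau_0}^{\tau_f}\min_{\hat W}\hat\Gamma\,d\tau,\quad
\Lambda_+=\int_{\tau_0}^{\tau_f}\max_{\hat W}\hat\Gamma\,d\tau .
\end{equation}

Integrating Eq.~(\ref{FP}) from $p$ to infinity gives
$\partial_\tau N=D\,\partial_p^2N+(Ap-D/p)\,\partial_pN$. Acting on $N_0$, the
right side equals $-\hat\Gamma N_0<0$. Since $N=N_0$ at $p=0$ and at infinity,
the maximum principle shows that $R=N/N_0$ lies in $[0,1]$. In the variable $z$
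the coefficient of the second derivative is
$a=D\nu^2/p^2=\nu A\theta_0$, which is at most $\epsilon\hat\Gamma$ on $\hat W$.
The action on $N_0\propto e^{-z}$ fixes that of the first derivative to be
$a+\hat\Gamma$. Hence
\begin{equation}
\partial_\tau R=a\,\partial_z^2R+(\hat\Gamma-a)\,\partial_zR-\hat\Gamma R,
\qquad R(z,\tau_0)=1 .
\end{equation}
Let $Z_u$ start at zero and solve $dZ=(\hat\Gamma-a)\,du+\sqrt{2a}\,dB$, where
$B$ is a Brownian motion and the coefficients are taken at time $\tau_f-u$. Let
$X_u=\int_0^u\hat\Gamma\,du'$, and let $\sigma$ be the smaller of
$\tau_f-\tau_0$ and the exit time from $\hat W$. The Feynman--Kac formula gives
\begin{equation}\label{FK}
e^{-\lambda}=\mathbb E\big[e^{-X_\sigma}R(Z_\sigma,\tau_f-\sigma)\big].
\end{equation}

Consider the event $\mathcal B$ that the path exits with $X_\sigma\le\xi$. Because
$a\le\epsilon\hat\Gamma$, the process $e^{-(1-\epsilon)Z/\epsilon}$ is a
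supermartingale up to $\sigma$. Exit at the lower end therefore has probability
at most $e^{-L}$. Exit at the upper end within $\mathcal B$ requires the
martingale $\int\sqrt{2a}\,dB$ to reach $m=2\sqrt{\epsilon\xi L}$ with quadratic
variation at most $V=2\epsilon\xi$. By the exponential martingale inequality
\cite{RY}, this has probability at most $e^{-m^2/2V}=e^{-L}$. Altogether,
$\mathbb P(\mathcal B)\le e^{-\lambda}(1-e^{-\delta})$.

If $\Lambda_->\xi$, then $X_\sigma>\xi$ outside $\mathcal B$.
Equation~(\ref{FK}) would give
$e^{-\lambda}<e^{-\xi}+\mathbb P(\mathcal B)\le e^{-\lambda}$, a contradiction.
This proves the left inequality in Eq.~(\ref{exact}). The right one is trivial if
$\Lambda_+>\xi$. Otherwise every exit belongs to $\mathcal B$, and the paths that
do not exit give
$e^{-\lambda}\ge[1-\mathbb P(\mathcal B)]e^{-\Lambda_+}\ge e^{-\delta-\Lambda_+}$,
as required.

The window $\hat W$ is also independent of the unknown drag, though it is wider
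than $W$ in practice. For a power-law spectrum
$\hat\theta_0=(1+2/\nu)\theta_0$. In our illustration the time integrals of
$\hat\Gamma$ and $\Gamma_+$ differ by about $5\%$.

\section{Summary and discussions}\label{sec:sum}

We have shown how the suppression of a heavy-quark spectrum constrains the drag
when neither its functional form nor the distribution of transfers is known. The
suppression at one momentum probes the drag only in the window (\ref{W}). Given a
bound on the logarithmic slope, Eq.~(\ref{main}) confines the momentum-dependent
factor by two time integrals, with no evolution equation to solve. Polynomial
corrections of every order are unique once enough windows are covered, which
extends the first-order treatment of Ref.~\cite{source}.

The results also fix the sign of the error made by imposing the Einstein
relation, and bound its size. The survivor bias seen numerically in
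Refs.~\cite{RSW3,DS} has the same sign for every Boltzmann kernel and for strongly
coupled $\mathcal N=4$ plasma, whatever the cooling history. At given drag it
lowers the depletion rate by a factor of at most $1+2\theta_0(1-\theta_0)(r-1)$. A
calculation of the single ratio $r$ therefore limits the effect of all higher
cumulants on an extracted drag.

Results 2--4 are statements about the leading-order equation (\ref{HJ}). They do
not control memory effects, or single transfers that carry a large part of the
quark energy. Result 5 needs no expansion but assumes Gaussian noise. As in
Ref.~\cite{source}, the temperature dependence of the reference drag is an input,
and transverse flow, path-length variations and hadronization are left out. We
have not reanalyzed the LHC data. Doing so requires quark-level spectra with their
absolute normalization, from which Eqs.~(\ref{N}) and (\ref{main}) give the
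allowed band for $k(p)$.

\end{document}
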